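\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pw}{P_{\mathrm{wall}}}

\begin{document}

\title{Drag on a trapped cluster in one-dimensional Fermi systems:\\
exact upper bound and origin of the second peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the power $P$ needed to drag a trapped cluster of $n$ fermions through a one-dimensional cloud of another fermion species, keeping all internal degrees of freedom of the cluster.
Simulations for $n\le6$ found a second peak of $P$ at high cloud density, which mean-field theory misses, and suggested a criterion for moving the fermions together or separately.
We prove for the exact dynamics that the long-time power never exceeds that of a rigid hard wall, for any particle number, mass ratio, speed and contact interaction.
For impenetrable particles in a trap of finite extent, the bound is attained at every speed up to the Fermi velocity.
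At second order in the interaction we obtain $P$ for all $n$, and derive the location, height and shape of the second peak at large $n$.
The peak moves as $n^{1/2}$ and grows as $n^{1/4}$, while its mean-field part vanishes.
Its location agrees with the simulations within 3--9\% with no adjustable parameter.
These results also show that the transport criterion depends on the interaction strength and on $n$, and not on the density alone.
\end{abstract}

\maketitle

\section{Introduction}

The motion of an object through a quantum gas is a basic problem of non-equilibrium dynamics, and cold atoms allow it to be observed in one dimension \cite{Horvath}.
The drag on a rigid potential is well understood.
At weak coupling it is given by the dynamic structure factor of the gas \cite{AP,CCB}.
In a free Fermi gas it is given by the reflectance, and is therefore largest for a perfect mirror \cite{Granot,OTK}.
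For an untrapped mobile impurity, conservation laws yield rigorous bounds on the final momentum \cite{Lychkovskiy}.

Much less is known when the dragged object is itself a many-body system.
Ozaki, Tezuka and Kawakami \cite{OTK} simulated a harmonically trapped cluster of $n\le6$ fermions, moving through a cloud of density $D$, with the time-dependent density matrix renormalization group (DMRG).
They found that the power $P_n(D)$ has a second peak for $n\ge3$, and that the peaks for successive $n$ appear evenly spaced.
They also found $P_n<nP_1$ at low density and $P_n>nP_1$ at high density.
Their mean-field theory does not produce the second peak, and they left a many-body description open.
(A conference abstract attributes the peak to a collective mode \cite{APS}.)
To our knowledge, no such description has been given since.

In this study we treat the model analytically and obtain three results.
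First, the hard-wall power bounds $P_n$ at every interaction strength.
The reflectance argument does not apply here, because the cluster scatters inelastically and correlates the cloud particles.
Second, the bound is attained in the impenetrable limit, which proves, under conditions stated below, an expectation expressed in Ref.~\cite{OTK}.
Third, we solve the problem of the second peak at weak coupling.

The first two results use the Pauli principle to limit a flux, an idea familiar from Pendry's bound on heat flow \cite{Pendry,Whitney}.
The third uses the known structure factor of trapped fermions \cite{VMT}, whose local-density form is also known \cite{VMT,GMG}.
We identify the peak as the trapped counterpart of the density-matching resonance of Coulomb drag between quantum wires \cite{NA,NL}, and derive its profile without assuming a local-density approximation.

\section{Model}
\subsection{System setup}

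The cloud particles have mass $m_0$, the cluster particles have mass $rm_0$, and the trap $m_0\omega_0^2X^2/2$ moves at speed $v>0$.
We set $\hbar=m_0=\omega_0=1$, so that the units of Ref.~\cite{OTK} are $\eta=1$ and $T_0=2\pi$.
The cloud consists of an odd number $N=DL$ of fermions on a ring of length $L$, and $k_F=\pi D$.
In coordinates attached to the trap, the laboratory energy is $H=H_b+H_c+V$, where
\begin{equation}
H_b=\sum_p\epsilon_0(p)\,[N_p-f_0(p)],\qquad
H_c=\sum_{i=1}^n\Big(\frac{p_i^2}{2r}+\frac{|x_i|^2}{2}\Big),\qquad
V=u\sum_{i=1}^n\psi^\dagger(x_i)\psi(x_i).
\end{equation}
Here $\psi$ is the cloud field, $N_p$ is the occupation of momentum $p$, and $|x|$ is the distance from the trap center.
Further, $\epsilon_0(p)=(p^2-k_F^2)/2$ and $f_0$ is the indicator function of $|p|<k_F$.
Every term of $H_b$ is nonnegative.

The state $\Psi_t$ evolves under $H-v(\Pi_b+\Pi_c)$, where $\Pi_b$ and $\Pi_c$ are the momenta of the cloud and the cluster.
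Writing $\delta\av{A}=\av{A}_t-\av{A}_0$, we find that the energy supplied by the trap is
\begin{equation}
E(t)=\delta\av{H}=v\,\delta\av{\Pi_b+\Pi_c}.
\label{balance}
\end{equation}
We define $P=\limsup_{t\to\infty}\limsup_{L\to\infty}E(t)/t$.
We do not assume that a steady state exists.

The coupling $u$ may have either sign.
We also consider $u=\infty$, where $V$ is replaced by the condition that $\Psi$ vanishes at contact.
In that case only, we close the trap by walls that confine the cluster to $|x|\le R$, with $R$ arbitrary but finite.
These walls do not act on the cloud.

Let $B(t)=1+\av{H_b+H_c}_t$.
Our only assumption on the initial state is that $B(0)$ is bounded independently of $L$.
Below, $C$ denotes constants that depend on this bound and on $n,r,u,v,D,R$, but not on $L$ or $t$.

The quantity $B$ controls the local density.
Split $\psi(y)$ into the parts with $|p|\le M$ and $|p|>M$, where $M\ge2k_F+1$.
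The first has squared operator norm at most $CM$.
The second, applied to $\Psi$, has squared norm at most $CB/M$ by the Cauchy--Schwarz inequality.
Choosing $M\propto B^{1/2}$, we obtain
\begin{equation}
\|\psi(y)\Psi\|^2\le CB^{1/2}
\label{density}
\end{equation}
both for fixed $y$ and for $y=x_i$.
Thus $|\av V|\le CB^{1/2}$, and clearly also $|\av{\Pi_c}|\le CB^{1/2}$.

The initial state of Ref.~\cite{OTK}, the interacting ground state with the cluster boosted, satisfies our assumption.
For finite $u$ this follows from the bound on $\av V$ and the noninteracting trial state.
For $u=\infty$ one uses a trial state with the cloud excluded from $|y|\le R$.

\subsection{Method}

We follow the occupations of wave packets of the cloud, that is, its Husimi function.
Fix a final time $t\ge1$ and a small momentum resolution $\gamma$, and let $L\ge\gamma^{-2}$.
Constants that also depend on $\gamma$ are written $C_\gamma$, and $B_*=\sup_{0\le s\le t}B(s)$.
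Let $g(p)=\gamma^{-1/2}g_1(p/\gamma)$, where $g_1$ is smooth, real, even and supported in $[-1,1]$, with $\int g_1^2=1$.
With $h(p)=p^2/2-vp$, define for $0\le s\le t$
\begin{equation}
\phi^s_{xk}=\sqrt{\frac{2\pi}{L}}\sum_p g(p-k)\,e^{-ipx+ih(p)(t-s)}|p\rangle,\qquad
Q_s(x,k)=\av{c^\dagger(\phi^s_{xk})\,c(\phi^s_{xk})}_s ,
\end{equation}
where $c(\phi)$ annihilates a cloud particle in the orbital $\phi$.
The packet moves freely with velocity $\kappa=k-v$ and arrives at $x$ at time $t$.
The packets resolve the identity with the measure $d\mu=dx\,dk/2\pi$.
We need four properties of $Q_s$.

First, the Pauli principle gives
\begin{equation}
0\le Q_s\le\zeta(k),\qquad \zeta(k)=\|\phi^s_{xk}\|^2=1+O(\gamma).
\label{pauli}
\end{equation}

Second, $\int Q_s\,dx/2\pi=\sum_pg(p-k)^2\av{N_p}_s$.
Convolution with $g^2$ changes a polynomial $F$ of degree at most two only by a constant, and $N$ is conserved.
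Hence
\begin{equation}
\int F(k)(Q_s-Q_0)\,d\mu=\sum_pF(p)\,\big(\av{N_p}_s-\av{N_p}_0\big).
\label{moments}
\end{equation}

Third, let $\mathcal S$ be the two strips $||k|-k_F|\le2\gamma$.
A particle or hole with $||p|-k_F|\ge\gamma$ contributes at least $(1+p^2)/C_\gamma$ to $H_b$.
Therefore
\begin{equation}
\int_{k\notin\mathcal S}(1+k^2)\,|Q_0-\zeta f_0|\,d\mu\le C_\gamma .
\label{initial}
\end{equation}

Fourth, packets that miss the trap keep their occupations.
Put $\Lambda=k_F+2v+2$.
Let $\mathcal T$ be the set of $(x,k)$ with $|k|\le\Lambda$ whose center $x-\kappa(t-s)$ comes within $4\gamma t$ of the origin for some $s\in[0,t]$.
At fixed $k$, this set has length $\min(L,|\kappa|t+8\gamma t)$.
Let $\mathcal U$ be the rest of the region $|k|\le\Lambda$.
We claim that
\begin{equation}
\int_{\mathcal U}|Q_s-Q_0|\,d\mu\le C_\gamma B_*^{3/4}\qquad(0\le s\le t).
\label{propagation}
\end{equation}

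To prove this, consider a point $y$ at distance $z\ge2\gamma t$ from the center of a packet.
The $p$ derivative of the phase in $\phi^s_{xk}(y)$ has modulus at least $z/2$, and its second derivative is at most $z/2\gamma$.
Poisson summation and two integrations by parts give
\begin{equation}
|\phi^s_{xk}(y)|+|\partial_y\phi^s_{xk}(y)|\le C_\gamma z^{-2}.
\label{tail}
\end{equation}
Let $\alpha(x,k)$ be real and supported in $\mathcal U$, with $|\alpha|\le1$, and put $A_s=\int\alpha\,|\phi^s_{xk}\rangle\langle\phi^s_{xk}|\,d\mu$.
Only the commutator with $V$ changes $Q_s$, so for finite $u$
\begin{equation}
\Big|\frac{d}{ds}\int\alpha\,Q_s\,d\mu\Big|
\le2|u|\sum_i\|\psi(x_i)\Psi_s\|\,\|c(A_s\delta_{x_i})\Psi_s\| ,
\label{cook}
\end{equation}
where $\delta_y$ is the delta function at $y$.
The resolution of the identity implies
\begin{equation}
\|c(A_s\delta_y)\|^2=\|A_s\delta_y\|^2\le\int_{\mathcal U}|\phi^s_{xk}(y)|^2d\mu .
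\end{equation}
The right side is at most $C$ for every $y$.
By Eq.~(\ref{tail}) it is at most $C_\gamma t^{-3}$ for $|y|\le2\gamma t$.
The trap energy bounds the probability of $|x_i|>2\gamma t$ by $C_\gamma B_*/t^2$.
The last factor in Eq.~(\ref{cook}) is thus at most $C_\gamma B_*^{1/2}/t$.
The preceding factor is at most $CB_*^{1/4}$ by Eq.~(\ref{density}).
Integrating in time and taking the supremum over $\alpha$ gives Eq.~(\ref{propagation}).

For $u=\infty$ we take $2\gamma t\ge R+1$ and a smooth cutoff $\chi(y)$, equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge R+1$.
The orbital $\chi\phi^s_{xk}$ does not overlap the cluster, so its occupation changes at a rate at most $C\|[h,\chi]\phi^s_{xk}\|$.
That occupation differs from $Q_s$ by at most $C\|(1-\chi)\phi^s_{xk}\|$.
By Eq.~(\ref{tail}), both norms integrate over $\mathcal U$ to at most $C_\gamma/t$.
Equation~(\ref{propagation}) follows again.

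\section{Results}
\subsection{Upper bound at arbitrary interaction}

We show that, for all $n$, $r$, $u$, $v$ and $D$,
\begin{equation}
\boxed{\;P\le\Pw\equiv\frac{v}{3\pi}\Big[(k_F+v)^3-|k_F-v|^3\Big].\;}
\label{bound}
\end{equation}
The right side is the power dissipated by a rigid, perfectly reflecting wall.

The idea is to view the cloud from a frame moving at speed $2v$.
Let $\epsilon_1(p)=\epsilon_0(p-2v)$ and $f_1(p)=f_0(p-2v)$.
Since $\epsilon_1=\epsilon_0-2vp+2v^2$, Eqs.~(\ref{balance}) and (\ref{moments}) give, at any time $s\le t$, the exact identity
\begin{equation}
E(s)+\delta\av{H_c}=-\int\epsilon_1(k)(Q_s-Q_0)\,d\mu+\delta\av{2v\Pi_c-V}.
\label{mirror}
\end{equation}
The last term is at most $CB_*^{1/2}$.
Thus the work done in the laboratory is limited by the energy that the cloud loses in the frame of speed $2v$.

We split the integral into three regions.
For $|k|>\Lambda$ we have $\epsilon_1>0$, so this region contributes at most $\int_{|k|>\Lambda}\epsilon_1Q_0\,d\mu\le C_\gamma$.
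The region $\mathcal U$ contributes at most $C_\gamma B_*^{3/4}$ by Eq.~(\ref{propagation}).
In $\mathcal T$, Eq.~(\ref{pauli}) gives $-\epsilon_1Q_s\le-\epsilon_1\zeta f_1$, and Eq.~(\ref{initial}) replaces $Q_0$ by $\zeta f_0$ outside the strips.
The strips cover a part of $\mathcal T$ of measure $O(\gamma t)$.
Up to an error $C\gamma t+C_\gamma$, the contribution of $\mathcal T$ is therefore at most
\begin{equation}
t\int\frac{dk}{2\pi}|\kappa|\,\epsilon_1(f_0-f_1)
=t\int\frac{dk}{2\pi}|\kappa|\,(\epsilon_1-\epsilon_0)f_0
=-\frac{vt}{\pi}\int_{-k_F-v}^{k_F-v}\kappa|\kappa|\,d\kappa=\Pw\,t .
\end{equation}
The first equality uses the reflection $k\to2v-k$.
Altogether, for every $s\le t$,
\begin{equation}
E(s)+\delta\av{H_c}\le(\Pw+C\gamma)\,t+C_\gamma B_*^{3/4}.
\label{preliminary}
\end{equation}

It remains to bound $B_*$, which is finite at finite $L$.
We have $\delta\av{H_c}\ge-C$ and $B(s)\le C+E(s)+CB_*^{1/2}$.
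Equation~(\ref{preliminary}) then gives $B_*\le Ct+C_\gamma B_*^{3/4}$, and hence $B_*\le C_\gamma t$.
We conclude that, uniformly in $L\ge\gamma^{-2}$,
\begin{equation}
E(t)+\delta\av{H_c}\le(\Pw+C\gamma)\,t+C_\gamma t^{3/4}.
\end{equation}
Dividing by $t$, and letting $t\to\infty$ and then $\gamma\to0$, proves Eq.~(\ref{bound}).
It also shows that any sustained heating of the cluster lowers the bound by the heating rate.

\subsection{Impenetrable limit}

For $u=\infty$ and $v\le k_F$ we show that
\begin{equation}
\boxed{\;\frac{E(t)}{t}\longrightarrow\Pw=\frac{2v^2}{\pi}\Big(k_F^2+\frac{v^2}{3}\Big)\;}
\label{equality}
\end{equation}
as $L\to\infty$ and then $t\to\infty$, for all $n$, $r$ and $R$.
This is not automatic, because an impenetrable cluster can still vibrate and pass energy from one side to the other.
In this subsection $\mathcal E$ denotes any quantity bounded in modulus by $C\gamma t+C_\gamma t^{3/4}$ for sufficiently large $L$.

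We first express the absence of transmission.
Let $\sigma(x)=x/L$ for $0\le x<L$, extended periodically.
We claim that
\begin{equation}
\int\sigma(x)(Q_t-Q_0)\,d\mu=-vDt+\mathcal E .
\label{noflux}
\end{equation}
Represent each cloud coordinate $y_j$ in the interval $(x_{\min},x_{\min}+L)$, where $x_{\min}\in[-R,R]$ is the leftmost cluster coordinate, and put $Y=\sum_jy_j$.
The function $Y$ jumps only where $\Psi$ vanishes, so $d\av Y/ds=\av{\Pi_b}-vN$.
The boosted energy $H_b-w\Pi_b+Nw^2/2$ is nonnegative for $w\in2\pi\mathbb Z/L$.
Taking $w\simeq\pm L^{-1/2}$ shows that $\av{\Pi_b}/L\to0$.
Thus $\delta\av Y/L\to-vDt$.

The operator $\int\sigma\,c^\dagger(\phi^t_{xk})c(\phi^t_{xk})\,d\mu$ equals $Z=\sum_j\tilde\sigma(y_j)$, where $\tilde\sigma$ is $\sigma$ convolved with an even, normalized, rapidly decaying kernel.
It differs from $Y/L$ only through the density near the origin, so Eq.~(\ref{density}) gives $\delta\av Z=-vDt+\mathcal E$.
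Now $\int\sigma Q_t\,d\mu=\av Z_t$, whereas $\int\sigma Q_0\,d\mu$ is the expectation of $Z$ after \emph{free} evolution for a time $t$.
It remains to show that free evolution changes $\av Z$ only by $\mathcal E$.

Outside the strips the change is at most $C_\gamma$, because Eq.~(\ref{initial}) holds for any value of $t$ in the packets.
For $k\in\mathcal S$, the one-body operator $\int dx\,\sigma|\phi^t_{xk}\rangle\langle\phi^t_{xk}|$ has the off-diagonal elements
\begin{equation}
\frac{2\pi i}{L}\,\frac{g(p-k)\,g(p'-k)}{p-p'} .
\end{equation}
Commuting with $h$ replaces $1/(p-p')$ by $(p+p'-2v)/2$.
The commutator is a rank-two operator minus its diagonal, and has trace norm at most $C$.
The strips therefore contribute at most $C\gamma t$, which proves Eq.~(\ref{noflux}).

Next we determine the outgoing state.
Put $k_\pm=k_F\pm v$ and $\nu(x,k)=(\kappa^2-k_+^2)/2+2k_Fv\,\sigma(x)$.
Equation~(\ref{balance}) gives $\delta\av{H_b-v\Pi_b}=-\delta\av{H_c-v\Pi_c}\le C$.
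With Eqs.~(\ref{moments}) and (\ref{noflux}), this yields
\begin{equation}
\int\nu\,(Q_t-Q_0)\,d\mu\le-\frac2\pi k_F^2v^2t+\mathcal E .
\label{nu}
\end{equation}
On $\mathcal T$, apart from a set of measure $O(\gamma t)$, the point $x$ lies to the right of the trap if $\kappa>0$ and to its left if $\kappa<0$.
As $L\to\infty$, $\nu$ therefore reduces there to $\nu_0=(\kappa^2-k_\pm^2)/2$ for $\kappa\gtrless0$.
This function is negative exactly where $f_1=1$, and
\begin{equation}
t\int\frac{dk}{2\pi}|\kappa|\,\nu_0\,(f_1-f_0)
=-\frac{t}{2\pi}\Big(\frac{k_+^2-k_-^2}{2}\Big)^2=-\frac2\pi k_F^2v^2t .
\end{equation}
Also, $\nu\ge|k|$ for $|k|>\Lambda$.
Subtracting the last equation from Eq.~(\ref{nu}), and using Eqs.~(\ref{pauli}), (\ref{initial}) and (\ref{propagation}), we obtain
\begin{equation}
\int_{\mathcal T}|\nu_0|\,|Q_t-f_1|\,d\mu+\int_{|k|>\Lambda}|k|\,Q_t\,d\mu\le\mathcal E .
\end{equation}
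The packets that have met the cluster thus form the mirror image of the Fermi sea.

The part of $\mathcal T$ where $|\nu_0|\le\sqrt\gamma$ has measure $O(\sqrt\gamma\,t)$.
On the remainder, the integral of $|Q_t-f_1|$ is at most $\mathcal E/\sqrt\gamma$.
Equation~(\ref{moments}) with $F=k$ now gives
\begin{equation}
\delta\av{\Pi_b}=t\int\frac{dk}{2\pi}|\kappa|\,k\,(f_1-f_0)+O(\sqrt\gamma\,t)+O(C_\gamma t^{3/4}).
\end{equation}
The integral equals $\Pw/v$, and $|\delta\av{\Pi_c}|\le C_\gamma t^{1/2}$.
Equation~(\ref{balance}) then proves Eq.~(\ref{equality}).

\subsection{Weak interaction}

We now calculate the golden-rule power $P^{(2)}$, of order $u^2$, for a cluster in its boosted ground state.
The level spacing of the cluster is $\Omega=r^{-1/2}$.
A momentum transfer $q$ takes a particle from level $j$ to level $j+l$ with probability
\begin{equation}
w_{j,l}=\frac{j!}{(j+l)!}\,\lambda^le^{-\lambda}\big[L_j^{(l)}(\lambda)\big]^2,\qquad\lambda=\frac{q^2}{2\sqrt r},
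\end{equation}
where $L_j^{(l)}$ is a Laguerre polynomial.
Let $\rho_q$ be the Fourier transform of the cluster density $\rho(x)$.
The weights of the cluster states with excitation energy $l\Omega$ are \cite{VMT}
\begin{equation}
S_0(q)=|\rho_q|^2=e^{-\lambda}\big[L_{n-1}^{(1)}(\lambda)\big]^2,\qquad
S_l(q)=\sum_{j=\max(0,n-l)}^{n-1}w_{j,l}\quad(l\ge1).
\end{equation}

By Eq.~(\ref{balance}), a transition that gives momentum $q$ to the cloud costs the work $qv$.
The cloud receives the energy $\varepsilon=qv-l\Omega$, which must be positive, so $q>0$.
The phase space of the cloud is
\begin{equation}
\int dk\,f_0(k)[1-f_0(k+q)]\,\delta(\varepsilon-kq-q^2/2).
\end{equation}
It equals $1/q$ for $|k_Fq-q^2/2|<\varepsilon<k_Fq+q^2/2$, and vanishes otherwise.
Multiplying by $u^2S_l\,dq/2\pi$ gives the transition rate.
Thus, for all $n$, $r$, $v$ and $D$,
\begin{equation}
P^{(2)}=\frac{u^2v}{2\pi}\sum_{l\ge0}\int_0^\infty dq\,S_l(q)\,
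\mathbf 1\Big[\,\big|k_F-\tfrac q2\big|<v-\tfrac{l\Omega}{q}<k_F+\tfrac q2\,\Big].
\label{golden}
\end{equation}
Only finitely many $l$ contribute.
For $k_F>v$, the substitution $q=2(k_F+a)$ gives
\begin{equation}
P^{(2)}=\frac{u^2v}{\pi}\int_{-v}^{v}da\sum_{0\le l\Omega<q(v-|a|)}S_l(q).
\label{golden2}
\end{equation}

\subsection{Second peak}

The Fermi momentum at the center of a large cluster is $K=r^{1/4}\sqrt{2n}$.
Let $\Delta=K-k_F$ and $(z)_+=\max(z,0)$.
We show that, as $n\to\infty$ at fixed $r$ and $v$,
\begin{equation}
\boxed{\;P^{(2)}=\frac{u^2v}{2\pi^2}\sqrt{\frac{2K}{r}}\;\big[I(\Delta)+o(1)\big]\;}
\label{profile}
\end{equation}
uniformly for bounded $\Delta$, where
\begin{equation}
I(\Delta)=\frac{16\,r}{15(r^2-1)}\Big[(\Delta+rv)_+^{5/2}-(\Delta-rv)_+^{5/2}-r(\Delta+v)_+^{5/2}+r(\Delta-v)_+^{5/2}\Big].
\label{shape}
\end{equation}
The case $r=1$ is obtained by continuity.

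We begin with the elastic term $l=0$.
The normalized Hermite functions obey $(\sum_{j<n}\varphi_j^2)'=-\sqrt{2n}\,\varphi_n\varphi_{n-1}$.
They also obey $\max|\varphi_n|=O(n^{-1/12})$ (Theorem 8.91.3 of Ref.~\cite{Szego}).
Parseval's identity then gives $\int q^2|\rho_q|^2dq=O(n^{5/6})$.
Since $q=2K+O(1)$ in Eq.~(\ref{golden2}),
\begin{equation}
P^{(2)}_{l=0}=O(n^{-1/6}).
\label{elastic}
\end{equation}

For the inelastic terms, introduce the scaled hole depth $\xi=(n-j)\Omega/2K$ and the scaled excitation energy $e=l\Omega/2K$.
The conditions $j+l\ge n$ and $l\Omega<q(v-|a|)$ become
\begin{equation}
\xi\le e<\frac{q}{2K}(v-|a|).
\label{interval}
\end{equation}
Only $O(K)$ values of $j$ contribute.
For each of them we need the probability of this interval in the distribution $w_{j,l}$, with $l\ge-j$.

The composition law of displacement operators gives the characteristic function
\begin{equation}
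\sum_{l\ge-j}w_{j,l}\,e^{-il\theta}=e^{-i\lambda\sin\theta}\,e^{-y/2}L_j(y),\qquad y=4\lambda\sin^2\frac\theta2 .
\end{equation}
Hilb's formula states that $e^{-y/2}L_j(y)=J_0(\sqrt{(4j+2)y})+O(j^{-3/4})$, uniformly for bounded $y\ge0$ (Theorem 8.22.4 of Ref.~\cite{Szego}).
Both $\lambda$ and $j$ are of order $K^2$.
For $\theta=O(1/K)$ we therefore have
\begin{equation}
\sum_lw_{j,l}\,e^{-il\theta}=e^{-i\lambda\theta}J_0\big(\sqrt{(4j+2)\lambda}\;\theta\big)+O(1/K).
\label{hilb}
\end{equation}
The leading term is the characteristic function of $l=\lambda+\sqrt{(4j+2)\lambda}\cos\vartheta$ with a uniformly distributed angle $\vartheta$.
In the variable $e$, this distribution has the density
\begin{equation}
\frac{1}{\pi\sqrt{(e-e_-)(e_+-e)}},\qquad
e_-=2\xi+\frac{a-\Delta}{r}+O(1/K),\qquad e_+=\frac{2K}{r}+O(1).
\label{arcsine}
\end{equation}

To pass from Eq.~(\ref{hilb}) to the probability of an interval, we use Selberg's functions \cite{Vaaler}.
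For an interval with endpoints $e_1,e_2$ and any $\beta\ge1$, these are integrable functions $F_\pm$ that bound its indicator from above and below.
Their Fourier transforms are supported in $[-\beta,\beta]$, and $F_+-F_-\le\mathrm{const}\times\sum_i(1+\beta|e-e_i|)^{-2}$.

At fixed $\beta$, Eq.~(\ref{hilb}) shows that the averages of $F_\pm$ in the two distributions differ by $O(1/K)$.
The average of $F_+-F_-$ with the density (\ref{arcsine}) is $O((\beta K)^{-1/2})$.
We let $K\to\infty$ and then $\beta\to\infty$.
It follows that Eq.~(\ref{arcsine}) gives the probability of the interval (\ref{interval}) with an error $o(K^{-1/2})$, uniformly in $j$, $a$ and bounded $\Delta$.

The sum over $j$ is now a Riemann sum in $\xi$ with step $\Omega/2K$, and
\begin{align}
\sum_{0<l\Omega<q(v-|a|)}S_l
&=\frac{r\sqrt{2K}}{\pi}\iint_{0<\xi<e<v-|a|}\Big(e-2\xi+\frac{\Delta-a}{r}\Big)_+^{-1/2}d\xi\,de+o(\sqrt K)\nonumber\\
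&=\frac1{2\pi}\sqrt{\frac{2K}{r}}\int_{-\infty}^{\Delta}\frac{\big(r(v-|a|)-|z-a|\big)_+}{\sqrt{\Delta-z}}\,dz+o(\sqrt K).
\end{align}
The first integrand is understood to vanish where its argument is negative.
In the second line we substituted $z=a-r(e-2\xi)$ for $\xi$ and integrated over $e$.
The remaining integral over $a$ has a piecewise linear integrand, and gives Eq.~(\ref{profile}) with
\begin{equation}
I(\Delta)=\int_{-\infty}^{\Delta}\frac{G(z)\,dz}{\sqrt{\Delta-z}},\qquad
G(z)=\frac{r}{r^2-1}\Big[(rv-|z|)_+^2-r(v-|z|)_+^2\Big]\ge0 .
\label{abel}
\end{equation}
Equation~(\ref{shape}) follows from $(b-|z|)_+^2=(z+b)_+^2-(z-b)_+^2-4b(z)_+$ and $\int_0^1z^2(1-z)^{-1/2}dz=16/15$.

We next locate the maximum for $1/4\le r\le4$.
The replacement $(r,v)\to(1/r,rv)$ only multiplies $I$ by $1/r$, so we may take $r\ge1$.
The function $I$ vanishes for $\Delta\le-rv$ and increases up to $\Delta=-v$.
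On $(-v,v]$ its derivative changes sign once, at the solution of $\Delta+rv=r^{2/3}(\Delta+v)$, or at $\Delta=v/2$ if $r=1$.
For $\Delta\ge rv$ it decreases, by Eq.~(\ref{abel}).
On $[v,rv]$ its derivative is convex and negative at both ends, hence negative throughout.
The unique maximum is therefore at $\Delta=vr^{2/3}/(1+r^{1/3})$, and the second peak lies at
\begin{equation}
\boxed{\;D_{\mathrm{peak}}=\frac1\pi\Big[r^{1/4}\sqrt{2n}-\frac{r^{2/3}}{1+r^{1/3}}\,v\Big]+o(1).\;}
\label{peak}
\end{equation}
Its height is proportional to $u^2v^{7/2}n^{1/4}$.
For equal masses,
\begin{equation}
P^{(2)}_{\mathrm{peak}}\sim\frac{8}{45\pi^2}\Big(\frac32\Big)^{5/2}u^2v^{7/2}(8n)^{1/4}.
\end{equation}
On the high-density side, the limiting profile ends at $\pi D=K+v\max(1,r)$.

This is indeed a second peak.
At $k_F=v$, the elastic term of Eq.~(\ref{golden}) includes all $0<q<4v$.
Since $\rho_q\ge n-\frac12q^2\int x^2\rho\,dx$, we have $\rho_q\ge n/2$ on an interval of length proportional to $n^{-1/2}$.
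Thus $P^{(2)}$ is at least of order $n^{3/2}$ at $k_F=v$.
As $P^{(2)}\to0$ for $D\to0$, there is a separate, higher maximum at lower density.

\subsection{High and low cloud density}

Finally we compare a cluster with $n$ separately trapped fermions.
At fixed $n$, $r$ and $v$,
\begin{equation}
\frac{P^{(2)}_n}{nP^{(2)}_1}\sim\frac1{n!}\Big(\frac{2k_F^3}{r^{3/2}v}\Big)^{n-1}\qquad(D\to\infty).
\label{high}
\end{equation}

To see this, note that Eq.~(\ref{golden2}) contains only $l\le l_*=2\sqrt r\,k_Fv$.
For any fixed $0<\tau<1$, every $l<(1-\tau)l_*$ is allowed for $0<a<\tau v$.
Stirling's formula gives, uniformly for $l\le l_*$ and $|a|\le v$,
\begin{equation}
\ln w_{0,l}=-\frac{2k_F^2}{\sqrt r}+l\ln k_F+O(k_F).
\end{equation}
Comparison with $l\simeq(1-\tau)l_*$ shows that the terms with $l<(1-2\tau)l_*$ are negligible.
This remains true for $P_n^{(2)}$, because $S_l/w_{0,l}$ is bounded by a power of $k_F$.
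Both powers are thus concentrated at $l/l_*\to1$.

In that range $1\ll l\ll\lambda$, so $L_j^{(l)}(\lambda)\sim(-\lambda)^j/j!$ and $w_{j,l}/w_{0,l}\sim(\lambda^2/l)^j/j!$.
The term $j=n-1$ dominates.
Since $\lambda^2/l_*\sim2k_F^3/(r^{3/2}v)$, Eq.~(\ref{high}) follows.
The same estimate shows that $P_n^{(2)}$ has a Gaussian tail, $\ln P_n^{(2)}\sim-2\pi^2D^2/\sqrt r$.

In the opposite limit $k_F,v\to0$, Eq.~(\ref{golden}) contains only $l=0$ and $q\to0$, where $S_0\to n^2$.
Hence
\begin{equation}
\frac{P^{(2)}_n}{nP^{(2)}_1}\to n\qquad(D,v\to0).
\label{low}
\end{equation}

\section{Discussion}

We first compare our results with the mean-field theory of Ref.~\cite{OTK}.
There the cluster is a rigid potential $u\rho(x)$, and the power is $(v/\pi)\int p^2\mathcal R(p)\,dp$ over $|k_F-v|<p<k_F+v$, where $\mathcal R$ is the reflectance.
Inserting the Born value $\mathcal R=u^2|\rho_{2p}|^2/p^2$ gives exactly the $l=0$ term of Eq.~(\ref{golden}).
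At the second peak this term tends to zero by Eq.~(\ref{elastic}), while the full result grows as $n^{1/4}$.
Mean-field theory therefore misses the entire leading contribution.

The peak comes from collisions in which a cloud particle and a cluster particle both reverse their momenta.
The Pauli principle allows this only where the local Fermi momentum $(K^2-rx^2)^{1/2}$ of the cluster is within $v\max(1,r)$ of $k_F$.
This region is longest when it covers the flat center of the cluster, which explains the inverse square root in Eq.~(\ref{abel}).

Table~\ref{table} compares Eq.~(\ref{peak}) with the peak locations quoted in Ref.~\cite{OTK}.
The deviation falls from 9\% at $n=3$ to 3\% at $n=6$.
For $r=1$, the decay curves reported there for $n=3,\dots,6$ are separated by $0.12$, $0.10$ and $0.09$.
The edge $(\sqrt{2n}+v)/\pi$ gives $0.12$, $0.11$ and $0.10$.
The apparently even spacing is thus consistent with a short stretch of a square-root law.
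We stress that Eq.~(\ref{peak}) is derived for small $u$ and large $n$, so this agreement is not guaranteed by the derivation.

\begin{table}[htbp]
\caption{Location $D\eta$ of the second peak for $r=2$ and $v=4\eta/T_0$, that is, $v=2/\pi$. The DMRG values are those of Ref.~\cite{OTK} for $u=5\hbar\eta/T_0$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$n$ & 3 & 4 & 5 & 6\\ \hline
Eq.~(\ref{peak}) & 0.78 & 0.93 & 1.05 & 1.17\\
DMRG \cite{OTK} & 0.86 & 0.98 & 1.09 & 1.20
\end{tabular}
\end{ruledtabular}
\end{table}

Our results also delimit the criterion of Ref.~\cite{OTK}, which favors one trap at low density and separate traps at high density.
At order $u^2$, Eq.~(\ref{high}) proves the high-density part for every fixed $n\ge2$, with a gain that grows as $D^{3(n-1)}$.
At the same order, Eq.~(\ref{low}) reverses the low-density part for slow motion, because the cluster scatters coherently.
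For impenetrable particles with $v\le k_F$, Eq.~(\ref{equality}) gives $P_n=P_1$, so one trap saves a factor of $n$ however high the density is.
At any finite $u$ and any density with $P_1>0$, Eq.~(\ref{bound}) shows that one trap is cheaper as soon as $n>\Pw/P_1$.

Two limitations remain.
The formulas for $P^{(2)}$ take $u\to0$ before the limits in time, $n$ or $D$, and describe the drag before the cluster is appreciably heated.
We have not determined how heating or higher orders in $u$ change the peak.
Equations~(\ref{bound}) and (\ref{equality}) have no such restriction, but our proof of Eq.~(\ref{equality}) requires a trap of finite extent and $v\le k_F$.

\section{Conclusion}

We have analyzed the drag on a trapped fermion cluster in a one-dimensional Fermi gas, including the internal motion of the cluster.
We have proved that its long-time power is at most that of a hard wall for every particle number, mass ratio, speed and interaction strength.
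An impenetrable cluster in a trap of finite extent attains this value up to the Fermi velocity.
At weak coupling we have obtained the power for all parameters, and have shown that the second peak is an inelastic resonance between the Fermi momenta of the cloud and of the cluster center.
Its location, height and shape follow in closed form for large clusters.
Whether fermions are best moved together or separately depends on the interaction and on their number, as well as on the density of the cloud.

\begin{thebibliography}{99}
\bibitem{Horvath} M. Horvath \textit{et al.}, \textit{Observing dissipationless flow of an impurity in a strongly repulsive quantum fluid}, arXiv:2602.12320.
\bibitem{AP} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{CCB} A. Yu. Cherny, J.-S. Caux, and J. Brand, Front. Phys. \textbf{7}, 54 (2012).
\bibitem{Granot} E. Granot, \textit{Shearing a fermionic gas and quantized friction}, arXiv:cond-mat/0510605.
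\bibitem{OTK} J. Ozaki, M. Tezuka, and N. Kawakami, Phys. Rev. A \textbf{92}, 023607 (2015), arXiv:1402.6486.
\bibitem{Lychkovskiy} O. Lychkovskiy, \textit{Perpetual motion of a mobile impurity in a one-dimensional quantum gas}, arXiv:1308.6260.
\bibitem{APS} J. Ozaki \textit{et al.}, \textit{Energy dissipation in drag dynamics of one-dimensional Fermi systems}, APS March Meeting 2014, abstract W33.4.
\bibitem{Pendry} J. B. Pendry, J. Phys. A \textbf{16}, 2161 (1983).
\bibitem{Whitney} R. S. Whitney, Phys. Rev. B \textbf{91}, 115425 (2015), arXiv:1408.3348.
\bibitem{VMT} P. Vignolo, A. Minguzzi, and M. P. Tosi, Phys. Rev. A \textbf{64}, 023421 (2001); P. Vignolo and A. Minguzzi, arXiv:cond-mat/0202086, Eqs.~(13)--(15).
\bibitem{GMG} V. N. Golovach, A. Minguzzi, and L. I. Glazman, Phys. Rev. A \textbf{80}, 043611 (2009), arXiv:0907.0483.
\bibitem{NA} Yu. V. Nazarov and D. V. Averin, Phys. Rev. Lett. \textbf{81}, 653 (1998).
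\bibitem{NL} B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. \textbf{88}, 025003 (2016).
\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975).
\bibitem{Vaaler} J. D. Vaaler, Bull. Amer. Math. Soc. \textbf{12}, 183 (1985).
\end{thebibliography}

\end{document}
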